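\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the space-time chaos in a delayed\\ non-local reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

We study bounded positive solutions of the Nicholson's blowflies equation with dispersal,
\begin{equation}\label{1}
u_t(t,x)=\Delta u(t,x)-u(t,x)+\int_{\R^n}g(u(t-h,x-y))K(dy),\qquad g(s)=pse^{-s}.
\end{equation}
Here $h>0$ is the maturation delay, $p>1$ is the birth rate, and the probability measure $K$ describes the displacement of juveniles. The Dirac measure gives the local equation and a Gaussian gives the model of \cite{SWZ}. As in \cite{TAT}, $K$ need not be even.

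For $n=1$, Trofimchuk, Alvarado and Trofimchuk \cite{TAT} proved that the population persists behind an invasion wave. They also gave conditions under which it converges there to the equilibrium $\ln p$, and conditions under which it oscillates. This raises the question of what dynamics the occupied territory can support when convergence fails. Computations show unsteady waves with several humps \cite{LW} and, in other invasion models, chaotic wakes \cite{SLF}. We prove that this dynamics can be as rich as that of a lattice of independent chaotic maps \cite{BS}.

A solution defined for all $t$ is called \emph{entire}. We say that (\ref{1}) is \emph{space-time chaotic} if there are $P,W,u_*>0$ such that every array $\sigma\in\{0,1\}^{\Z\times\Z^n}$ is displayed by a bounded positive entire solution:
\begin{equation}\label{code}
u(kP,Wj)\le u_*\ \text{ if }\sigma_{k,j}=0,\qquad u(kP,Wj)\ge 2u_*\ \text{ if }\sigma_{k,j}=1 .
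\end{equation}
Then the number of distinguishable entire solutions in a space-time box grows exponentially with its volume. More precisely, the topological entropy per unit volume \cite{CE,TZ} is at least $(\ln2)/(PW^n)$. This is much stronger than chaos in time, which may involve only finitely many degrees of freedom.

The results are stated in Subsections 1.1--1.3 and proved in Sections 2--7.

\medskip\noindent{\bf 1.1 Chaos for every delay.} Let $\|\cdot\|$ be the total variation norm, and put $Q_W(x)=W^{-n}Q(x/W)$.

\begin{thm}\label{A}
For every $n\ge1$ and $h>0$ there is a smooth compactly supported probability density $Q$ with the following property. Given $\eta\in(0,1)$, there is $p_0$ such that, for every $p\ge p_0$ and every probability measure $K_*$, one can find $W_0,\varepsilon_0>0$ for which equation (\ref{1}) is space-time chaotic whenever
$$\|K-(1-\eta)K_*-\eta Q_W\|\le\varepsilon_0\quad\text{for some }W\ge W_0.$$
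The solutions in (\ref{code}) can be chosen so that $u\ge e^{-h-1}\ln p>1$.
\end{thm}

So an arbitrarily small fraction of long-distance dispersal suffices, whatever the rest of the kernel is and however short the delay. The solutions stay in the region $u>1$, where $g$ is decreasing. In that region the equation without space obeys the Poincar\'e--Bendixson theorem \cite{MS}. The chaos is therefore produced by dispersal.

\begin{rem}
Chaos in time is known for delay equations with specially constructed non-monotone feedback \cite{LaW} and, by a recent computer-assisted proof, for the Mackey--Glass equation \cite{HLM}. Positive entropy per unit volume was obtained by Mielke and Zelik for equations modulated in space and time \cite{MZ1,MZ2}. The closest work is that of Turaev and Zelik \cite{TZ}, who proved it for an autonomous one-dimensional quintic Ginzburg--Landau equation with broken phase symmetry. We know of no earlier result of this kind for a delayed or non-local population model.

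In an autonomous homogeneous equation nothing pins the chaotic spots, and they drift. We take from \cite{TZ} the idea of correcting the drift by the choice of symbols. The spots themselves arise differently. For large $p$, births concentrate at the deepest minima of $u$, much as in \cite{PB}, and near-ties between minima are resolved with great sensitivity. This acts as an anti-integrable limit \cite{AA}.
\end{rem}

\noindent{\bf 1.2 Generic kernels.} Give the set of probability densities on $\R^n$ the $L^1$ metric.

\begin{cor}\label{gen}
Let $n\ge 1$ and $h>0$. For all $K$ in an open dense set of densities, equation (\ref{1}) is space-time chaotic for some $p$. For all $K$ in a residual set, it is space-time chaotic for arbitrarily large values of $p$.
\end{cor}

\noindent{\bf 1.3 Long delays and arbitrary kernels.} Let $n=1$. As $h\to\infty$, equation (\ref{1}) formally turns into the recursion of Kot and Schaffer \cite{KS} with Ricker growth,
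\begin{equation}\label{rec}
u_{k+1}=N*g(u_k),\qquad k\in\Z,
\end{equation}
where $N=\frac12e^{-|\cdot|}*K$. For this equation no perturbation of the kernel is needed. Space-time chaos is again defined by (\ref{code}), now with an integer $P$.

\begin{thm}\label{B}
Let $N$ be any probability density on $\R$ with zero mean and $N(x)\le C(1+|x|)^{-5}$. Then (\ref{rec}) is space-time chaotic for all sufficiently large $p$. Its entropy per unit length is at least $c\,(\ln p/p)^{3/2}$, where $c=c(N)>0$.

If $N=\frac12e^{-|\cdot|}*K$ and $(u_k)$ is a bounded positive entire solution of (\ref{rec}), then the solution of (\ref{1}) equal to $u_0$ for $t\in[-h,0]$ satisfies
\begin{equation}\label{shadow}
|u(kh,x)-u_k(x)|\le(3p)^ke^{-h/2},\qquad k\ge0 .
\end{equation}
\end{thm}

Thus, for every centred $K$ with finite exponential moments, equation (\ref{1}) displays all the patterns during a time of order $h^2$. On a bounded habitat, chaos in time was proved for a recursion with logistic growth in \cite{DJM}, with computer assistance.

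\medskip\noindent{\bf 1.4 An example.} Take for $K_*$ the Dirac measure or a Gaussian. In a frame moving with the flow, the Gaussian case includes the advective model of \cite{LW} discussed in \cite{TAT}. Fix any $h>0$ and let one juvenile in a million disperse according to $Q_W$. By Theorem \ref{A}, the equation is space-time chaotic if first $p$ and then $W$ are large. These kernels have all exponential moments, as required in \cite{TAT}. Cutting off the initial data shows that every finite block of $\sigma$ is displayed, up to an arbitrarily small error, by an invasion starting from a compactly supported population.

Some limits of the results should be noted. Our $Q$ is not even, and the value of $p_0$ is very large. For the Dirac and Gaussian kernels themselves we obtain only Theorem \ref{B}. We do not claim that the chaotic set is attracting, or that a given semi-wavefront approaches it.

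\section{Construction of the kernel $Q$}

Put $\rho=1/100$. A \emph{type} is a triple $o=(\nu,\varsigma,\chi)$ consisting of a \emph{parity} $\nu\in\{0,1\}$, a vector $\varsigma\in\{-1,1\}^n$ and an integer $\chi$ with $|\chi|\le7$. Choose points $e_1^\nu,e_2^\nu,e_3^\nu$ $(\nu=0,1)$ and $b_o$ in $\R^n$ with
$$|e_i^\nu|_\infty\le\rho/10,\qquad |b_o-\rho\varsigma|_\infty\le\rho/10,$$
whose first coordinates are linearly independent over $\mathbb Q$. For $o$ of parity $\nu$ and $l,i\in\{1,2,3\}$, call
$$z(o,l,i)=b_o+e_l^{1-\nu}-e_i^\nu$$
a \emph{special point}. These points are distinct, and $0.7\rho\le|z|_\infty\le1.3\rho$.

\begin{lem}\label{sp}
If $y-e_i^\nu$ is special for each $i=1,2,3$, then $y=b_o+e_l^{1-\nu}$ for some $l$ and some $o$ of parity $\nu$.
\end{lem}
\begin{proof}
By independence, the three special points have the same type $o$. If its parity is $\nu$, then $y-b_o=e_i^\nu-e_{i'}^\nu+e_l^{1-\nu}$, with $i',l$ depending on $i$. The difference $e_i^\nu-e_{i'}^\nu$ cannot depend on $i$, so it vanishes. If the parity is $1-\nu$, then $y-b_o=e_i^\nu+e_l^\nu-e_{i'}^{1-\nu}$. The sum $e_i^\nu+e_l^\nu$ cannot depend on $i$ and would have to involve all three points $e^\nu_i$, which is impossible.
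\end{proof}

Assign distinct points $\lambda^o=(\lambda^o_2,\lambda^o_3)\in(1/3,2/3)^2$ to the types, and let $2\theta$ be the least squared distance between them. For $\lambda=(\lambda_2,\lambda_3)$ write $\hat\lambda=(1,\lambda_2,\lambda_3)$ and $\psi(\lambda)=1+2\lambda_2+2\lambda_3-|\lambda|^2$. Define $3\times3$ matrices $A^o$ by the identities, affine in $\lambda$,
\begin{equation}\label{mat}
(A^o\hat\lambda)_1=\psi(\lambda)+|\lambda-\lambda^o|^2,\qquad (A^o\hat\lambda)_l=(A^o\hat\lambda)_1+\theta(\lambda_l-\lambda^o_l),\quad l=2,3.
\end{equation}
Their entries lie in $(1/2,3)$. With $\psi_o=\psi(\lambda^o)\in(1,3)$, we have for every $l$
\begin{equation}\label{gap}
(A^o\hat\lambda^o)_l=\psi_o,\qquad (A^{o'}\hat\lambda^o)_l\ge\psi_o+\theta\quad(o'\ne o).
\end{equation}

Put $\varpi_o=\psi_o^{1+2/n}e^{-2\chi/n}$ and $H=300e^{h+1}$. Take $r<\rho/100$ so small that $\varpi_or^2\le1$ for all $o$ and that distinct points of the form $z+e_i^\nu$, with $z$ special, are more than $7r$ apart. Let $q$ be a smooth function with $0\le q\le H$, supported in $(-0.7,0.7)^n$, such that:
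\begin{itemize}
\item $q=H$ on $[-0.6,0.6]^n$ outside the balls $B(z,2r)$ around the special points;
\item for $z=z(o,l,i)$, $\ q(y)=A^o_{li}+{\bf 1}_{\{i=1\}}\varpi_o|y-z|^2$ on $B(z,r)$;
\item $q\ge A^o_{li}+{\bf 1}_{\{i=1\}}\varpi_or^2$ on the rest of $B(z,2r)$.
\end{itemize}
In particular, $q\ge1/2$ on $[-0.6,0.6]^n$. We set $Q=q/\int q$.

\section{Sheets of initial functions}

In Sections 3--5 we write
$$L=\ln p,\quad \ell=\ln L,\quad\gamma=e^{-h},\quad\vartheta=1-\eta,\quad\kappa=\eta\Big/\!\int q .$$
Positive constants $c,C$ depend only on $n,h,\eta$ and may change from line to line. The symbol $o(1)$ refers to $p\to\infty$ and is uniform in everything else.

Rescale space by $x=Wy$, so that the diffusion coefficient becomes $D=W^{-2}$. Fix $p$ and $\varepsilon>0$. If $W_0$ is large and $\varepsilon_0$ is small, then for $0\le s\le L$ the rescaled kernels satisfy
\begin{equation}\label{dec}
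e^{sD\Delta}=\Pi'_s+\varrho'_s,\qquad e^{sD\Delta}K=\vartheta\Pi_s+\kappa q+\varrho_s ,
\end{equation}
where $\Pi_s,\Pi_s'$ are probability measures on $B(0,\varepsilon)$ and $\|\varrho_s\|,\|\varrho_s'\|\le\varepsilon$. This is all we use about $K$. The number $\varepsilon$ is chosen after $p$ and is as small as needed.

The function $v=e^tu/L$ solves
\begin{equation}\label{veq}
v_t=D\Delta v+e^hK*F(t-h),\qquad F=v\exp(L-Le^{-t}v).
\end{equation}
Shifting $u$ in time by $P$ replaces $v(t)$ by $e^{-P}v(t+P)$. Mild solutions are constructed by steps, and they depend smoothly on the initial function in the supremum norm.

Let $\cB$ be the open ball of radius $1/4$ about the constant sequence $1/2$ in $\ell^\infty(\Z^n\times\{2,3\})$. For $\lambda\in\cB$ put $\lambda_{j1}=1$. We write $\delta$ for the derivative with respect to the parameter in an arbitrary direction of unit norm.

A \emph{sheet} consists of a parity $\nu$, centres $x_j\in j+[-2\rho,2\rho]^n$, amplitudes $a_j$ with $\ln a_j\in[4,6]\cup[9,11]$ $(j\in\Z^n)$, and a $C^1$ family, indexed by $\lambda\in\cB$, of
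\begin{itemize}
\item bounded continuous initial functions $v$ on $[-h,0]\times\R^n$;
\item measures $\mu_{ji}\ge0$, $i=1,2,3$, of masses $M_{ji}$, supported within distance $L^{-1/4}$ of the \emph{sites} $x_j+e_i^\nu$.
\end{itemize}
With $V=q*\sum\mu_{ji}$, we require:
\begin{description}
\item[(S1)] $|M_{ji}/a_j-\lambda_{ji}|+|\delta(M_{ji}/a_j-\lambda_{ji})|\le1/100$ and $\|\delta\mu_{ji}\|\le\ell^2$.
\item[(S2)] $v-V\ge-L^{-2}$. The quantity $|v-V|+|\delta(v-V)|$ is at most $L^{n+3}$ everywhere, and at most $L^{-2}$ at distance $\ge r$ from all sites.
\end{description}
Sheets exist for large $p$: take point masses $a_j\lambda_{ji}$ at the sites, and $v=V$.

Fix a sheet and, for each $j$, a type $o_j$ of parity $\nu$. We work in the \emph{cell} $\cC=j+[-1/2,1/2]^n$, drop the index $j$, and write $e_l'=e_l^{1-\nu}$. Define the \emph{wells} and the \emph{active set} by
$$B_l=B(x+b_o+e_l',r/2),\qquad \cA=\bigcup_{o',\,l}B(x+b_{o'}+e'_l,3r),$$
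where $o'$ runs over all types of parity $\nu$. The set $\cA$ lies within sup-distance $0.04$ of $j$ and at distance more than $2r$ from the sites. Hence $q(y-y')=0$ if $y\in\cA$ and $y'$ is near a site, or in the active set, of another cell. Also $q(y-y')=H$ if $y,y'$ both lie in wells of our cell.

The next lemma selects a thin part of the sheet on which the three wells have almost the same depth.

\begin{lem}\label{tie}
For large $p$ there is a $C^1$ map $\cB\ni\lambda'\mapsto\lambda\in\cB$, with derivative $O(\ell/L)$, along which the following holds in every cell. Let $\delta$ now refer to $\lambda'$, and put
$$m=\min_{B_1}V,\quad S=L(V/m-1),\quad\beta=L\,\delta V/V,\quad\zeta_l=\tfrac n2\ell\big(1-(\lambda_l')^{2/n}\big).$$
\begin{enumerate}
\item[(i)] On $B_l$ we have $S=\zeta_l+Lw|y-y_l|^2$, where $c\le w\le C$. Also $50\le m\le C$.
\item[(ii)] $S\ge cL$ on $\cA\setminus\bigcup B_l$, and $V\ge20e^{h+1}m$ on $\cC\setminus\cA$.
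\item[(iii)] $|\beta|+|\nabla\beta|\le C\ell^3$ on $\cA$. The values $\beta_l=\beta(y_l)$ satisfy $\beta_l-\beta_1=(1+o(1))\delta\zeta_l$.
\item[(iv)] There are $x',a'$, independent of $\lambda'$, such that
\begin{gather*}
y_l=x'+e_l'+O(\ell^3/L),\qquad mw^{-n/2}=a'(1+o(1)),\\
|x'-x-b_o|\le L^{-1/4},\qquad|\ln(a'/a)-\chi|\le0.02 .
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $x+e_1^\nu+\bar y$ be the barycentre of $\mu_1/M_1$ and let $s^2\le L^{-1/2}$ be its variance. By the definition of $q$, on $B_l$ we have exactly
$$V(y)=V_l+\varpi_oM_1|y-y_l|^2,\qquad y_l=x+b_o+e'_l+\bar y,\qquad V_l=(A^oM)_l+\varpi_oM_1s^2,$$
where $M=(M_1,M_2,M_3)$. By (\ref{mat}), the conditions $V_l=V_1(1+\zeta_l/L)$ are equivalent to
\begin{equation}\label{ties}
M_l/M_1=\lambda_l^o+\zeta_lV_1/(\theta LM_1),\qquad l=2,3.
\end{equation}
We solve these equations in all cells simultaneously. By (S1), the left side differs from the identity map of $\cB$ by less than $1/20$ in $C^1$. The last term is $O(\ell/L)$, together with its derivatives in $\lambda$ and $\lambda'$. The contraction principle, in the closed ball of radius $1/16$ about $(\lambda^{o_j})_j$, gives a $C^1$ solution $\lambda(\lambda')$ with derivative $O(\ell/L)$. Consequently $\|\delta\mu_i\|\le C\ell^3/L$.

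Now $m=V_1=M_1(\psi_o+o(1))$ and $w=\varpi_oM_1/m$, which gives (i). The first part of (ii) follows from (\ref{gap}), (\ref{ties}) and the lower bounds on $q$ in the balls $B(z,2r)$. Let $y\in\cC\setminus\cA$. By Lemma \ref{sp} and the choice of $r$, for some $i$ the point $y-x-e_i^\nu$ is at distance at least $3r$ from all special points. So $V(y)\ge HM_i\ge HM_1/4\ge Hm/15$, which completes (ii).

The bound on $\beta$ follows from the bound on $\delta\mu_i$. Since $y_l$ is a minimum point, $\delta V_l=\delta V(y_l)$. Hence $\beta_l-\beta_1=L\,\delta\ln(1+\zeta_l/L)$, proving (iii). For (iv), take $x'=x+b_o+\bar y$ and $a'=M_1e^\chi$, both evaluated at the centre of $\cB$. As $\lambda'$ varies, $\bar y$ and $M_1$ change by $O(\ell^3/L)$. Finally, $\psi_o^{1+n/2}\varpi_o^{-n/2}=e^\chi$.
\end{proof}

\section{One cycle of births}

Let $\omega_n$ be the volume of the unit ball. Define $P$ by
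\begin{equation}\label{P}
e^P=\kappa e^h\,\Gamma(\gamma)\vartheta^{-\gamma}\omega_n\;p^{1-\gamma}L^{-1}\Big(\frac{n\ell}{2L}\Big)^{n/2}.
\end{equation}
For large $p$ we have $P<L$, and $P\to\infty$.

\begin{prop}\label{cyc}
Let $p$ be large and $\varepsilon$ small. Consider the solutions $v$ of (\ref{veq}) starting from the part of the sheet selected in Lemma \ref{tie}, and suppose that $x_j',a_j'$ lie in the ranges allowed for a sheet. Then the functions $e^{-P}v(P+t)$, $t\in[-h,0]$, form a sheet with parameter $\lambda'$, parity $1-\nu$, centres $x_j'$ and amplitudes $a_j'$. Moreover, $u\ge e^{-h-1}L$ for $-h\le t\le P$.
\end{prop}

\begin{proof}
By Duhamel's formula and (\ref{dec}), for $-h\le t\le P$,
\begin{equation}\label{duh}
v=V+Z+J,\qquad J(t)=e^h\int_{-h}^{t-h}(\vartheta\Pi_{t-h-s}+\kappa q)*F(s)\,ds\ge0,
\end{equation}
where $J=0$ for $t\le0$. We always have $0\le F\le p^2$ and $|\partial_vF|\le p$. So, by (S2) and for small $\varepsilon$, the remainder satisfies $Z\ge-2L^{-2}$ and $|Z|\le2L^{n+3}$ everywhere, and $|Z|\le2L^{-2}$ on active sets. The two bounds on $|Z|$ hold also for $|\delta Z(t)|$, provided that $|\delta v|\le p^2$ up to time $t-h$.

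In each cell introduce the local time $\tau=t-\ln m$, and put $\tau_1=\frac12\min\{h,1\}$. Call a point $(t,y)$ \emph{quiet} if $e^{-t}v\ge10$. At such a point $F+|\partial_vF|\le p^{-7}$. We prove the following for $t\le P$:
\begin{description}
\item[(I)] $|\delta v|\le p^2$, and all points of each cell are quiet, except possibly those with $y\in\cA$ and $\tau\le h+\tau_1$.
\end{description}
This holds for $t\le0$, because $V\ge m\ge50$. Suppose it holds for $t\le t_*$, and work with $t\le\min\{t_*+h,P\}$. Quiet points then contribute $O(p^{-4})$ to $J$ and $\delta J$. Active sets of other cells contribute nothing to $J$ or $\delta J$ on $\cA$.

\medskip\noindent{\it Step I: $\tau\le\tau_1$.} On $\cA$ we have $v\ge m-2L^{-2}$. Hence $F+|\partial_vF|\le p^{-c}$ there when $\tau\le-h/2$. Since $\tau_1-h\le-h/2$, it follows that $J=O(p^{-c})$ on $\cA$ for $\tau\le\tau_1$. By steps, also $\delta J=O(p^{-c})$ and $\delta v=O(\ell^3/L)$ there. Using $\delta F=F\,(v^{-1}-Le^{-t})\delta v$, we find on $\cA$ that
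\begin{equation}\label{st1}
\begin{aligned}
F&=V\exp\big(L(1-e^{-\tau})-e^{-\tau}S\big)\,(1+O(1/L)),\\
\delta F&=-F\big(e^{-\tau}\beta V/m+O(\ell^3/L)\big).
\end{aligned}
\end{equation}

\noindent{\it Step II: $\tau\le h+\tau_1$.} Put $X=L(1-e^{h-\tau})$ and $E=Le^{-t}J$. By (\ref{duh}), on $\cA$,
\begin{equation}\label{st2}
F=v\,p^{1-\gamma}\exp(\gamma X-e^{-\tau}S-E)\,(1+O(1/L)).
\end{equation}
The values of $F$ on $\cA$ which enter $J$ are given by (\ref{st1}). Keeping only the well $B_1$ and using $q\ge1/2$, we get
\begin{equation}\label{low}
J\ge cL^{-1-n/2}e^X\quad\text{on all of }\cC,\ \text{ if }X\ge0.
\end{equation}
Also $|\delta J|\le C\ell^3J+O(p^{-4})$ on $\cA$. Since $v\le C(1+E)$ there, it follows that
\begin{equation}\label{up}
F+|\delta F|\le C\ell^3p^{1-\gamma}\exp(\gamma X-cS-E/2)\le C\ell^3p^{1-\gamma}L^{n/2}\quad\text{on }\cA .
\end{equation}

Call $\{y\in\cA,\ |X|\le\ell^2,\ S\le\ell^2\}$ the \emph{main region}. By (\ref{low}) and (\ref{up}), everywhere else on $\cA$ we have $F+|\delta F|=O(p^{1-\gamma}e^{-c\ell^2})$. Such quantities are smaller than $p^{1-\gamma}$ times any fixed power of $1/L$, and we call them \emph{negligible}.

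In the main region $\tau-h=O(\ell^2/L)$ and $|y-y_l|\le C\ell L^{-1/2}$ for some $l$, so $\beta=\beta_l+O(L^{-c})$. Insert (\ref{st1}) into (\ref{duh}) and integrate in time. Averaging by $\Pi_s$ changes $e^{-S}$ only by a factor $1+O(L\varepsilon)$. The term containing $q$ gives $\kappa H\int e^{-S}dy$. Since $\zeta_2,\zeta_3\ge c\ell$, the well $B_1$ accounts for this integral up to a factor $1+O(L^{-c})$. Thus, with
$$\Omega=\kappa H\Big(\frac\pi{Lw}\Big)^{n/2},\qquad\Theta=\vartheta e^{-S}+\Omega,$$
we have in the main region near $y_l$
\begin{gather*}
E=\Theta e^X(1+O(L^{-c})),\qquad Le^{-t}\delta J=-e^X(\vartheta e^{-S}\beta_l+\Omega\beta_1)+O(L^{-c})E,\\
\delta F/F=-\gamma\beta_l+e^X(\vartheta e^{-S}\beta_l+\Omega\beta_1)+O(L^{-c})(1+E).
\end{gather*}

Let $G(y)$ and $\delta G(y)$ denote the integrals of $F$ and $\delta F$ over $\tau\le h+\tau_1$. In the main region $dt=L^{-1}(1+O(\ell^2/L))\,dX$. Moreover, $cL^{-n/2}\le\Theta\le2$, and
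$$\int_\R e^{sX}\exp(-\Theta e^X)\,dX=\Gamma(s)\Theta^{-s}.$$
Apply this with $s=\gamma$ and $s=\gamma+1$; the range $|X|>\ell^2$ is again negligible. For $y\in B_l$ with $S\le\ell^2$, formula (\ref{st2}) gives
\begin{equation}\label{G}
\begin{aligned}
G&=m\,p^{1-\gamma}L^{-1}\Gamma(\gamma)\,(\vartheta+\Omega e^S)^{-\gamma}(1+O(L^{-c})),\\
\delta G&=G\Big(\gamma(\beta_1-\beta_l)\frac{\Omega e^S}{\vartheta+\Omega e^S}+O(L^{-c})\Big).
\end{aligned}
\end{equation}

Let $\Phi$ be the function of Lemma \ref{Phi} in the Appendix, and put
$$Y_l=\ln(\vartheta/\Omega)-\zeta_l=\tfrac n2\ell\,(\lambda'_l)^{2/n}+O(1).$$
Integrate (\ref{G}) over $B_l$. By (\ref{P}) and Lemmas \ref{tie} and \ref{Phi},
\begin{equation}\label{mass}
\kappa e^{h-P}\int_{B_l}G=\frac{mw^{-n/2}\,\Phi(Y_l)}{\omega_n(n\ell/2)^{n/2}}(1+o(1))=a'(\lambda_l'+o(1)),
\end{equation}
\begin{equation}\label{dmass}
\frac{\int_{B_l}\delta G}{\int_{B_l}G}=(\beta_1-\beta_l)\frac{\Phi'(Y_l)}{\Phi(Y_l)}+o(1)=\frac{\delta\lambda'_l}{\lambda'_l}+o(1).
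\end{equation}
Since $\beta_1-\beta_l=O(\ell)$, we also have $\int_{B_l}|\delta G|\le C\ell\int_{B_l}G$.

\medskip\noindent{\it Step III: end of the induction.} The bound $|\delta v|\le p^2$ follows from (\ref{duh}) and (\ref{up}). It remains to check quietness.
\begin{itemize}
\item If $y\in\cC\setminus\cA$ and $\tau\le h+\tau_1$, the point is quiet by Lemma \ref{tie}(ii).
\item The part of $J$ containing $q$ does not decrease in time. So for $h+\tau_1\le\tau\le2h+\tau_1$, estimate (\ref{low}) gives $J\ge p^c$ on $\cC$, while $t$ is bounded.
\item If $\tau\ge2h+\tau_1$, then (\ref{mass}) and $q\ge1/2$ give $J\ge\frac12e^Pa'(1+o(1))$ on $\cC$. Hence $e^{-t}v\ge10$ for $t\le P$.
\end{itemize}
This proves (I). At points which are not quiet, $u=Le^{-t}v\ge Le^{-\tau}(1-o(1))\ge e^{-h-1}L$. At quiet points $u\ge10L$.

\medskip\noindent{\it Step IV: the new sheet.} Let $\mu'_l$ have the density $\kappa e^{h-P}\int_{-h}^{P-2h}F\,dt$ on $B(x'+e'_l,L^{-1/4})$. These balls contain the main region. So (\ref{mass}), (\ref{dmass}) and the bound following them give (S1).

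Let $V'$ be the convolution of $q$ with the sum of all the new measures. By (\ref{duh}), for $t\in[-h,0]$,
$$e^{-P}v(P+t)=V'+\Psi+O(L^{-3}),$$
and the same bound holds for the $\delta$-derivative of the remainder. Here $\Psi\ge0$ is the contribution of the new balls, for times up to $P-2h$, through the term $\vartheta\Pi_s$. The remainder collects $e^{-P}(V+Z)$ and the quiet and negligible values of $F$. The function $\Psi$ vanishes at distance $\ge r$ from the new sites. By (\ref{up}) and (\ref{P}), $\Psi+|\delta\Psi|\le C\ell^3L^{n+1}$. This gives (S2).
\end{proof}

\section{Proof of Theorem \ref{A} and Corollary \ref{gen}}

Let a sheet and symbols $\sigma_j\in\{0,1\}$ be given. Choose the type of cell $j$ as follows. Each component of $\varsigma$ has the sign opposite to the corresponding component of $x_j-j$, with an arbitrary choice if that component is zero. The integer $\chi$ satisfies
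$$\ln a_j+\chi\in[4.5,5.5]+5\sigma_j ,$$
which is possible with $|\chi|\le7$. By Lemma \ref{tie}(iv),
$$x_j'\in j+[-2\rho,2\rho]^n,\qquad\ln a_j'\in[4,6]+5\sigma_j .$$
So Proposition \ref{cyc} applies, and it can be iterated indefinitely.

The symbols can be read at the points $j+y_*$, where $y_*=(1/5,0,\dots,0)$. There $V=H(M_{j1}+M_{j2}+M_{j3})$ and $v=V+O(L^{-2})$. Hence, on any sheet,
$$1.4\,HLa_j\le u(0,j+y_*)\le2.6\,HLa_j.$$
With $u_*=3e^6HL$, this value is below $u_*$ if $\ln a_j\in[4,6]$ and above $2u_*$ if $\ln a_j\in[9,11]$.

Now fix an array $\sigma$ and an integer $k_0$. Start from a sheet at time $-(k_0+1)P$ and apply Proposition \ref{cyc} with the rows $\sigma_{k,\cdot}$, $k=-k_0,\dots,k_0$. Every member of the last sheet comes from a solution which passes through all the earlier sheets. After translation by $y_*$ and return to the variable $x$, this solution satisfies (\ref{code}) for $|k|\le k_0$, and it is bounded below by $e^{-h-1}L$.

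These solutions are bounded uniformly in $k_0$. By parabolic estimates, a subsequence converges locally uniformly as $k_0\to\infty$. By dominated convergence, the limit is an entire solution of (\ref{1}). It satisfies (\ref{code}) for all $k$, which proves Theorem \ref{A}.

For the corollary, let $\mathcal U_k$ be the interior of the set of densities for which (\ref{1}) is space-time chaotic for some $p\ge k$. Every density $K_*$ is within distance $2\eta$ of $(1-\eta)K_*+\eta Q_W$, and the latter belongs to $\mathcal U_k$ for large $W$. So each $\mathcal U_k$ is open and dense, and $\bigcap_k\mathcal U_k$ is residual. \qed

\section{Proof of Theorem \ref{B}}

The mechanism here is a collapse of the population, followed by about $p/\ln p$ generations of almost linear growth from the least depleted places. During this growth every kernel becomes Gaussian. We rescale $x$ so that $N$ has variance one, and put $\varphi(y)=e^{-y^2/2}$ and $f(U)=Ue^{-U}$.

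\medskip\noindent{\it Step I: a model problem.} For large $d$ define $U_-<1<U_+$ and $f_*$ by
$$f(U_\pm)=f_*,\qquad U_+/U_-=e^{d^2/2}.$$
Put $d_*=(d^2+2\ln3)^{1/2}$ and $\alpha=\frac d3e^{-d^2/2}$.

A \emph{configuration} is a sequence $(y_i)_{i\in\Z}$ of the following kind. The \emph{anchor} $y_{2j}$ is within $10\alpha$ of $5dj/2$. The \emph{runner} $y_{2j+1}$ is within $1/(100d)$ of either $y_{2j}+d_*$ (left position) or $y_{2j+2}-d_*$ (right position).

Each runner is told either to \emph{stay} or to \emph{jump}. For an anchor or a staying runner, let $I_i=[y_i-\frac12,y_i+\frac12]$. For a jumping runner, let $I_i$ be the interval of radius $2$ whose centre lies between the runner and the farther of its two anchors, at distance $d$ from that anchor. Put
$$G_b=\sum_i b_i\varphi(\cdot-y_i).$$
Let $\Lambda_i(b)$ be the logarithm of $\min_{I_i}G_b$ for a jumping runner, and of $\max_{I_i}G_b$ otherwise.

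\begin{lem}\label{model}
If $d$ is large, there is a sequence $b^*$ with $2U_-\le b_i^*\le2U_+$ and the following properties, all uniform in the configuration and the instructions.
\begin{enumerate}
\item[(i)] The above maxima of $G_{b^*}$ equal $U_+$ and the minima equal $U_-$. Each is attained at a unique, non-degenerate, interior point $y_i'$. Off the intervals $I_i$, the values of $G_{b^*}$ lie in a compact subset of $(U_-,U_+)$.
\item[(ii)] Near $b^*$, the derivative of $\Lambda$ with respect to $\ln b$ is within $3/4$ of the identity on $\ell^\infty$.
\item[(iii)] An anchor moves towards each runner that stays at distance about $d$ from it, by an amount in $[0.95\alpha,1.05\alpha]$. These displacements add, up to an error $o(\alpha)$. A staying runner moves by $O(\alpha)$. A jumping runner lands in the opposite position, with error $o(1/d)$, and has $b^*_i=U_+e^{-3d^2/8+O(1)}$.
\end{enumerate}
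Here $o$ and $O$ refer to $d\to\infty$.
\end{lem}

\begin{proof}
Begin with $b_i=U_+$ for anchors and staying runners. For a jumping runner at distance $d_*+s$ from its farther anchor, we have $s=d/2+O(1/d)$. Take $b_i=\frac23U_-e^{s^2/2}$. At distance $d_*+\xi/d$ from that anchor, with $\xi$ bounded,
$$G_b=U_-\big(\tfrac13e^{-\xi}+\tfrac23e^{\xi/2}+o(1)\big),$$
and the sum of the two exponentials has minimum $1$ at $\xi=0$. Also $G_b$ is strictly convex on this $I_i$, and strictly concave on the intervals of the other kind. So the extremal values are $U_\pm(1+o(1))$.

The derivative $\partial\Lambda_i/\partial\ln b_k$ is the share of the $k$-th term in $G_b$ at the extremum, and the shares add up to one. Suppose $\ln b$ changes by at most $1$. At a maximum, the share of the $i$-th term is $1-o(1)$. At a minimum, the two leading terms have logarithmic slopes close to $d$ and $d/2$ in absolute value, and their derivatives cancel. So the runner has share $2/3+o(1)$. This proves (ii), and the contraction principle gives $b^*$ within a factor $1+o(1)$ of $b$.

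Off the intervals $I_i$ we have $G_{b^*}\le(e^{-1/8}+o(1))U_+$. At each such point, a neighbouring anchor or runner alone contributes more than $2U_-$. This completes (i).

At a maximum, the equation $G_{b^*}'=0$ reads
$$y_i'-y_i=\sum_{k\ne i}\frac{b^*_k\varphi(y_i'-y_k)}{b_i^*\varphi(y_i'-y_i)}(y_k-y_i').$$
Let $y_i$ be an anchor. The term of a runner staying at distance $d_*+t/d$, $|t|\le0.01$, has absolute value $\alpha e^{-t}(1+o(1))$. The other terms add up to $o(\alpha)$. The same formula gives the bound for a staying runner. The position of a minimum was found above, since $\xi=o(1)$.
\end{proof}

From now on $d$ is fixed, and $o(1)$ refers to $p\to\infty$.

\medskip\noindent{\it Step II: collapse and regrowth.} Put $T=\lceil pf_*/\ln p\rceil$ and $y=x/\sqrt T$. Let $\cN$ be convolution with $N$ in the variable $y$. For measures write $\|m\|_*=\sup_y|m|([y,y+1])$. We describe the state by the measure $m\ge0$ such that
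$$g(u_0)=\sqrt{2\pi}\,p^{1-T}m.$$
After $T+1$ generations the state is
\begin{equation}\label{mnew}
m'=(2\pi)^{-1/2}p^{T+1}\tilde fe^{-p\tilde f}=\tilde f\exp\big(p(f_*-\tilde f+o(1))\big),\qquad\tilde f=\cN f(u_T).
\end{equation}
The $o(1)$ in (\ref{mnew}) is a constant depending only on $p$.

Let $\|m\|_*$ be bounded and put $G=\varphi*m$. We claim that, uniformly on $\R$,
\begin{equation}\label{lin}
u_T=G+o(1),\qquad\tilde f=f(G)+o(1),\qquad\delta\tilde f=f'(G)\,\varphi*\delta m+o(1)\|\delta m\|_* .
\end{equation}
Indeed, $\|\cN m\|_\infty\le C\sqrt T\|m\|_*$ and $u_k\le\sqrt{2\pi}\,p^{k-T}\cN^km$. Therefore
$$\sum_{1\le k<T}\|u_k\|_\infty\le C\sqrt T/p\to0 .$$
Since $g(s)/(ps)$ and $g'(s)/p$ are both $1+O(s)$, we get
$$u_T=\sqrt{2\pi}\,\cN^Tm+o(1),\qquad\delta u_T=\sqrt{2\pi}\,\cN^T\delta m+o(1)\cN^T|\delta m|.$$
By Lemma \ref{llt}, $\sqrt{2\pi}\,\cN^T$ may be replaced by convolution with $\varphi$. Finally, $\cN$ tends to the identity uniformly on functions with a bounded Lipschitz constant. This proves (\ref{lin}).

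\medskip\noindent{\it Step III: sheets.} Let $\cB'$ be the interior of $[U_-,3U_+]^\Z$ in $\ell^\infty$. An \emph{$\varepsilon$-sheet} over a configuration is a $C^1$ family of measures $m(b)\ge0$, $b\in\cB'$, such that
$$\|m\|_*+\|\delta m\|_*\le10U_+,\qquad\|\varphi*m-G_b\|_{C^2(\R)}+\|\delta(\varphi*m-G_b)\|_\infty\le\varepsilon .$$
Point masses $b_i$ at the points $y_i$ give an example.

We claim that the following holds for small $\varepsilon$ and then large $p$. For any instructions, a part of an $\varepsilon$-sheet on which $b=b^*+O(\varepsilon)$ is mapped by (\ref{mnew}) onto an $\varepsilon$-sheet over points within $O(\varepsilon)$ of the $y_i'$ from Lemma \ref{model}.

To see this, let $b$ range over a small fixed neighbourhood of $b^*$. Then $G=\varphi*m$ has a unique non-degenerate extremum $\tilde y_i(b)$ of the prescribed kind in each $I_i$, within $O(\varepsilon)$ of that of $G_b$. It is the unique minimum point of $f(G)$ in $I_i$, because $G>1$ on the intervals with a maximum and $G<1$ on the others. Off these intervals, $f(G)\ge f_*+c$.

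Put $b_i'=m'(I_i)$. By (\ref{mnew}) and (\ref{lin}), the probability measure $m'|_{I_i}/b_i'$ concentrates at $\tilde y_i(b)$ as $p\to\infty$. Also $\delta m'=(\tilde f^{-1}-p)\,m'\,\delta\tilde f$. Hence
$$p^{-1}\ln b_i'=f_*-f(G(\tilde y_i))+o(1),\qquad p^{-1}\delta\ln b_i'=-f'(G(\tilde y_i))\,(\delta G)(\tilde y_i)+o(1).$$
So the map $b\mapsto(p^{-1}\ln b_i')_i$ is within $O(\varepsilon)+o(1)$, in $C^1$, of the map $b\mapsto(f_*-f(e^{\Lambda_i(b)}))_i$. The latter vanishes at $b^*$ and has a uniformly continuous derivative. This derivative has a bounded inverse, by Lemma \ref{model}(ii) and since $f'(U_\pm)\ne0$.

By the inverse function theorem, every $b'\in\cB'$ is attained at some $b(b')=b^*+O(\varepsilon)$. This map is $C^1$, with derivative $O(1/p)$. Thus the points $\tilde y_i$ vary only by $O(1/p)$ with $b'$, and we take their values at one fixed $b'$ as the new points.

Let $\delta$ now refer to $b'$. By (\ref{lin}), $\delta m'/m'$ is a bounded, uniformly Lipschitz function plus $o(1)$. By concentration, on $I_i$ we therefore have $\delta m'=(\delta b_i'/b_i')\,m'+o(1)$ in total variation. Off the intervals, $m'$ and $\delta m'$ are $O(e^{-cp})$. So the new family satisfies the definition of a sheet, with error $o(1)$ in place of $\varepsilon$. This proves the claim.

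\medskip\noindent{\it Step IV: steering.} Take $\varepsilon$ so small that the errors $O(\varepsilon)$ are much less than $\alpha$. Group the cycles into blocks of ten. At the start of a block, let all runners be in the left position and all anchors within $5\alpha$ of their lattice points $5dj/2$. Call an anchor \emph{behind} if at this moment it lies to the left of its lattice point. Given symbols $\sigma_j$, the runner $y_{2j+1}$ acts as follows.
\begin{itemize}
\item Cycles 1--2: it stays twice if $\sigma_j=1$, and jumps twice if $\sigma_j=0$.
\item Cycles 3--4: it stays twice if $y_{2j}$ is behind, and otherwise jumps twice.
\item Cycle 5: it jumps.
\item Cycles 6--9: it jumps four times if $y_{2j+2}$ is behind, and otherwise stays four times.
\item Cycle 10: it jumps.
\end{itemize}
By Lemma \ref{model}(iii), over the block an anchor which is behind moves to the right by an amount between $\alpha$ and $5\alpha$. Every other anchor moves to the left by such an amount. Within the block, no anchor moves more than $5\alpha$ from its starting point. So we always have a configuration, and the starting conditions are restored.

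In cycle 1, the value of $u_T$ at $y=5dj/2+d$ exceeds $U_+/2$ if $\sigma_j=1$, and is less than $U_+/4$ if $\sigma_j=0$. Moreover, $u_T\ge U_-/2$ everywhere. All the functions $u_k$ obtained after the first cycle are bounded by $p/e$ and equicontinuous. The limiting argument of Section 5 now gives (\ref{code}), with
$$P=10(T+1),\qquad W=5d\sqrt T/2,\qquad u_*=U_+/4.$$
The entropy bound follows.

\medskip\noindent{\it Step V: proof of (\ref{shadow}).} For $0\le s\le h$ put $\epsilon_k(s)=\|u((k-1)h+s)-u_k\|_\infty$, so that $\epsilon_0=0$. The function $u_k$ solves $u_k''-u_k+K*g(u_{k-1})=0$. All functions involved take values in $[0,p/e]$, and $|g'|\le p$. Hence
$$\epsilon_k(s)\le pe^{-s}+p\int_0^se^{-(s-s')}\epsilon_{k-1}(s')\,ds'.$$
By induction, $\epsilon_k(s)\le(3p)^ke^{-s/2}$. Taking $s=h$ gives (\ref{shadow}). \qed

\section{Appendix}

\begin{lem}\label{Phi}
Let $\gamma>0$ and $\Phi(Y)=\int_{\R^n}(1+e^{|\xi|^2-Y})^{-\gamma}d\xi$. Then, as $Y\to+\infty$,
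$$\Phi(Y)=\omega_nY^{n/2}(1+o(1)),\qquad\Phi'(Y)/\Phi(Y)=\frac n{2Y}(1+o(1)).$$
\end{lem}
\begin{proof}
The function $k(s)=-\frac d{ds}(1+e^s)^{-\gamma}$ is a probability density which decays exponentially at both ends. By Fubini's theorem,
$$\Phi(Y)=\omega_n\int_{-Y}^\infty(Y+s)^{n/2}k(s)\,ds,\qquad\Phi'(Y)=\frac n2\,\omega_n\int_{-Y}^\infty(Y+s)^{n/2-1}k(s)\,ds.$$
The range $|s|>\sqrt Y$ contributes $O(e^{-c\sqrt Y})$ to both integrals. On the remaining range, $Y+s=Y(1+o(1))$.
\end{proof}

We also used the weighted local limit theorem, see \cite[Chapter VII]{Pet}.

\begin{lem}\label{llt}
Let $N$ be a bounded probability density on $\R$ with mean zero, variance one and finite third absolute moment. Then
$$\lim_{T\to\infty}\ \sup_{y\in\R}\ (1+y^2)\big|\sqrt{2\pi T}\,N^{*T}(\sqrt T\,y)-e^{-y^2/2}\big|=0 .$$
\end{lem}

\begin{thebibliography}{99}
\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199--219.
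\bibitem{BS} L.A. Bunimovich, Ya.G. Sinai, Spacetime chaos in coupled map lattices, Nonlinearity 1 (1988) 491--516.
\bibitem{CE} P. Collet, J.-P. Eckmann, The definition and measurement of the topological entropy per unit volume in parabolic PDEs, Nonlinearity 12 (1999) 451--473.
\bibitem{DJM} S. Day, O. Junge, K. Mischaikow, A rigorous numerical method for the global analysis of infinite-dimensional discrete dynamical systems, SIAM J. Appl. Dyn. Syst. 3 (2004) 117--160.
\bibitem{HLM} O. H\'enot, J.-P. Lessard, J.D. Mireles James, The Mackey--Glass equation is chaotic, arXiv:2612.30419.
\bibitem{KS} M. Kot, W.M. Schaffer, Discrete-time growth-dispersal models, Math. Biosci. 80 (1986) 109--136.
\bibitem{LaW} B. Lani-Wayda, H.-O. Walther, Chaotic motion generated by delayed negative feedback I, Differential Integral Equations 8 (1995) 1407--1452.
\bibitem{LW} D. Liang, J. Wu, Travelling waves and numerical approximations in a reaction advection diffusion equation with nonlocal delayed effects, J. Nonlinear Sci. 13 (2003) 289--310.
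\bibitem{MS} J. Mallet-Paret, G.R. Sell, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay, J. Differential Equations 125 (1996) 441--489.
\bibitem{MZ1} A. Mielke, S. Zelik, Infinite-dimensional hyperbolic sets and spatio-temporal chaos in reaction diffusion systems in $\R^n$, J. Dynam. Differential Equations 19 (2007) 333--389.
\bibitem{MZ2} A. Mielke, S. Zelik, Multi-pulse evolution and space-time chaos in dissipative systems, Mem. Amer. Math. Soc. 198 (2009), no. 925.
\bibitem{PB} B. Perthame, G. Barles, Dirac concentrations in Lotka--Volterra parabolic PDEs, Indiana Univ. Math. J. 57 (2008) 3275--3301.
\bibitem{Pet} V.V. Petrov, Sums of Independent Random Variables, Springer, 1975.
\bibitem{SLF} J.A. Sherratt, M.A. Lewis, A.C. Fowler, Ecological chaos in the wake of invasion, Proc. Natl. Acad. Sci. USA 92 (1995) 2524--2528.
\bibitem{SWZ} J.W.-H. So, J. Wu, X. Zou, A reaction-diffusion model for a single species with age structure. I, Proc. R. Soc. Lond. A 457 (2001) 1841--1853.
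\bibitem{TAT} E. Trofimchuk, P. Alvarado, S. Trofimchuk, On the geometry of wave solutions of a delayed reaction-diffusion equation, J. Differential Equations 246 (2009) 1422--1444.
\bibitem{TZ} D. Turaev, S. Zelik, Analytical proof of space-time chaos in Ginzburg--Landau equations, Discrete Contin. Dyn. Syst. 28 (2010) 1713--1751; arXiv:1002.3406.
\end{thebibliography}

\end{document}
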